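\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\allowdisplaybreaks
\begin{document}
\title{One-loop electroweak corrections to anomalous quartic constants in the
process $\gamma\gamma\to W^+W^-$ at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on the anomalous quartic constants $a_0$, $a_c$, $\tilde a_0$ from
$\gamma\gamma\to W^+W^-$ rely on Born amplitudes for the anomalous interaction.
We embed these constants in $SU(2)\times U(1)$-invariant operators and calculate
their complete one-loop electroweak amplitudes at leading power in $M_W^2/s$,
including all non-logarithmic terms. The correction is of the same size for the
three constants. At $\sqrt s=1$ TeV, with hard radiation vetoed, it lowers the
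quadratic anomalous part of the cross section by 15\% for the $U(1)$ operators
and by about 30\% for the $SU(2)$ operators. For transverse bosons the term
linear in $a_0$ receives a relative correction that grows as $\alpha s/M_W^2$.
\end{abstract}

\section{Introduction}

Photon collisions in the TeV region probe the $\gamma\gamma WW$ vertex directly.
Its deviations from the Standard Model (SM) are described by the constants
$a_0$, $a_c$ \cite{BB} and $\tilde a_0$, or by the corresponding dimension-8
operators, which are now constrained at the LHC \cite{CMS}.

The influence of radiative corrections on these constants was studied by Marfin,
Mossolov and Shishkina \cite{MMS}. They considered the main QED correction
together with $WWZ$ production and found an appreciable effect only for $a_c$.
They gave no expression for the one-loop anomalous amplitude. The SM amplitude
is known at one loop \cite{DDS}, but later analyses, up to the recent
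ref.~\cite{Jiang}, keep the anomalous amplitude at tree level (see also
ref.~\cite{BDR}). The chiral one-loop calculation of ref.~\cite{Del} stops at
an order where these constants do not yet enter.

Logarithmic terms can be obtained from the general Sudakov formulae \cite{DP}
and from dimension-8 anomalous dimensions \cite{RGE}. The closest recent work
\cite{Col} applies the Sudakov formulae to dimension-6 operators in
fermion-initiated diboson production. This approximation does not determine the
constant terms, and it does not apply to helicities whose Born amplitude is mass
suppressed.

In this paper we calculate all one-loop terms of order $s^2$ in the anomalous
amplitude, which is its leading growth at fixed angle. Loops of $\gamma$, $Z$,
$W$, Higgs bosons and fermions are included. The result is given by
eqs.~(\ref{r0})--(\ref{rT}) and, to our knowledge, is new. We use the
high-energy factorization of ref.~\cite{CFKM} and the background-field method
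\cite{DWD,DD}.

\section{Anomalous Lagrangians and Born amplitudes}

The interaction considered in ref.~\cite{MMS} is
\begin{equation}\label{L6}
{\cal L}=-\frac{e^2}{16\Lambda^2}\Big[a_0F^{\mu\nu}F_{\mu\nu}g^{\alpha\beta}
+a_cF^{\mu\alpha}F_\mu{}^{\beta}
+\frac{\tilde a_0}{4}F^{\mu\nu}\tilde F_{\mu\nu}g^{\alpha\beta}\Big]
\bar W_\alpha\cdot\bar W_\beta ,
\end{equation}
where $\bar W=(W^1,W^2,Z/c_W)$ and we have used
$F^{\mu\alpha}\tilde F_{\mu\beta}=\frac14\delta^\alpha_\beta F\tilde F$.
Electroweak loops require an $SU(2)\times U(1)$-invariant form of (\ref{L6}).
With the Higgs doublet $\Phi$ we define
\[
O_{\alpha\beta}=D_\alpha\Phi^\dagger D_\beta\Phi+D_\beta\Phi^\dagger D_\alpha\Phi .
\]
In the unitary gauge this equals $M_W^2\bar W_\alpha\cdot\bar W_\beta$ plus terms
with the Higgs boson. We therefore take
\begin{equation}\label{L8}
{\cal L}=-\sum_{V=B,W}\frac{g_V^2}{16\Lambda^2M_W^2}
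\Big[a_0^VV^{\mu\nu}V_{\mu\nu}g^{\alpha\beta}+a_c^VV^{\mu\alpha}V_\mu{}^{\beta}
+\frac{\tilde a_0^V}{4}V^{\mu\nu}\tilde V_{\mu\nu}g^{\alpha\beta}\Big]O_{\alpha\beta},
\end{equation}
where $g_B=g'$, $g_W=g$ and the isospin index of $W^a_{\mu\nu}$ is summed. The
$\gamma\gamma WW$ and $\gamma\gamma ZZ$ vertices are exactly those of (\ref{L6}),
with $a_i=a_i^B+a_i^W$. The $CP$-even terms are, up to normalization, the
operators ${\cal O}_{M,0},\dots,{\cal O}_{M,3}$ of ref.~\cite{EGM}.

The operators are continued to $D=4-2\epsilon$ dimensions as written, with
four-dimensional external states. The $a_i^V$ are $\overline{\rm MS}$ constants
at a scale $\mu$, at which all other higher-dimensional operators have zero
coefficients. The mass $M_W$ in (\ref{L8}) is a fixed normalization.

We take the photon momenta $k_{1,2}$ and the $W$ momenta $p_{3,4}$ as outgoing,
with $s=2k_1k_2$, $t=2k_1p_3$, $u=2k_1p_4$ at high energy. The labels in
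$\cM_{h_1h_2;h_3h_4}$ are physical helicities. The polarization vectors of a pair
are orthogonal to both its momenta and have real components in the scattering
plane. They are complex conjugate for equal helicities and coincide for opposite
ones. We write $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$,
$f_i=k_i\wedge\ve_i$ and $(fp)_\mu=f_{\mu\nu}p^\nu$. The sign of the dual tensor
is fixed by $\tilde f=ihf$ for an incoming photon. Finally,
\[
N=\frac{e^2}{16\Lambda^2M_W^2},\qquad A=a_0+\frac{a_c}{4},\qquad
A_h=A+\frac{ih}{4}\tilde a_0 ,
\]
and $A^V$, $A^V_h$ are built in the same way from the $a_i^V$.

When both photons enter the anomalous vertex, the amplitude is
\begin{equation}\label{K}
\cM=2NK^{\alpha\beta}\av{O_{\alpha\beta}},\qquad
K_{hh}=-s\Big[A_h\,g+\frac{a_c}{4}(g_{(4)}-g)\Big],\qquad
K_{h,-h}=\frac s2a_c\,\ve_1\ve_1 ,
\end{equation}
where $g$ and $g_{(4)}$ are the $D$- and four-dimensional metrics. Longitudinal
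bosons are replaced by Goldstone bosons $\phi^\pm$, for which
$\av{O_{\alpha\beta}}^{Born}=-p_{3\alpha}p_{4\beta}-p_{4\alpha}p_{3\beta}$. Using
$\zeta\equiv(\ve_1p_3)(\ve_2p_3)=tu/2s$, one finds
\begin{equation}\label{born}
\cM^{Born}_{hh;00}=2Ns^2A_h,\qquad \cM^{Born}_{h,-h;00}=Na_c\,tu .
\end{equation}
Each transverse $W$ suppresses the Born amplitude by at least $M_W/\sqrt s$.

\section{${\cal O}(\alpha)$ corrections to the anomalous amplitudes}

With photon radiation restricted to energies below $\omega\ll\sqrt s$, the cross
section is
\begin{equation}\label{xs}
d\sigma=d\sigma^{Born}(1+R^{soft})
+\frac1s\,{\rm Re}\big(\cM^{Born*}\cM^{1-loop}\big)\,d\Gamma^{(2)} .
\end{equation}
Here each amplitude is the sum of the known SM part \cite{DDS} and the anomalous
part, in which we keep one insertion of (\ref{L8}). With a photon mass $m_\gamma$
and $L=\ln(s/M_W^2)$, the standard soft factor \cite{Den} is
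\begin{equation}\label{soft}
R^{soft}=\frac\alpha\pi\Big[(L-1)\ln\frac{4\omega^2}{m_\gamma^2}
-\frac{L^2}{2}+L-\frac{\pi^2}{3}\Big].
\end{equation}

We use the following factorization result \cite{CFKM}. At fixed angle, up to
power corrections, a one-loop amplitude is the sum of two parts. The first is the
one-loop amplitude of the massless unbroken theory with its poles subtracted. The
second consists of Born amplitudes multiplied by a collinear factor for each leg
and a soft factor for each pair of legs. These factors contain all the masses and
do not depend on the hard vertex. We calculate the two parts in turn.

The Higgs potential contains $\lambda(\Phi^\dagger\Phi)^2$. A hat denotes
division by $16\pi^2$, so that $\hat g^2=g^2/16\pi^2$. We also use
\[
G=\frac{3g^2+g'^2}{4},\qquad \ell_y=\ln\frac{-y-i0}{\mu^2}\quad(y=s,t,u),\qquad
L_s=L-i\pi .
\]

\paragraph{Reduction of the massless loops.}
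Every vertex of (\ref{L8}) has at least four legs, and an integral that depends
on a single light-like momentum vanishes. So in a non-zero graph two external
particles and two loop lines $l$, $l'$ meet at the anomalous vertex. The loop
lines scatter into the other two particles, of momenta $p$ and $p'$, through an
SM tree amplitude $T$.

Put $q=p+p'$ and $r=p-p'$. Each tensor coefficient of the loop is a pure power
$(-q^2)^{j-\epsilon}$ and is therefore fixed by its $D$-dimensional cut, rational
terms included \cite{vN}. The graph equals
\begin{equation}\label{cut}
\frac{B_0(q^2)}{16\pi^2}\av{\mbox{vertex}\times T},\qquad
B_0(y)=\frac1\epsilon+2-\ell_y+O(\epsilon),
\end{equation}
with a factor $-g_{\mu\nu}$ for each cut vector line. The average is over
\[
l=\bar xp+xp'+n,\qquad l'=q-l,\qquad \bar x=1-x ,
\]
with weight $(x\bar x)^{-\epsilon}$. The vector $n$ is orthogonal to $p$ and
$p'$, with $n^2=-x\bar xq^2$. Then $(l-p)^2=-xq^2$ and
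$\rho\equiv l-l'=zr+2n$, where $z=1-2x$. With $d=D-2$ and
$g_\perp=g-(qq-rr)/q^2$, the averages we need are
\begin{gather}
n^\alpha n^\beta\to\frac{n^2}{d}g_\perp^{\alpha\beta},\qquad
n^\alpha n^\beta n^\gamma n^\delta\to\frac{(n^2)^2}{d(d+2)}
\big(g_\perp^{\alpha\beta}g_\perp^{\gamma\delta}+\mbox{2 permutations}\big),
\nonumber\\
\av{x^j\bar x^k}=\frac{(d/2)_j(d/2)_k}{(d)_{j+k}},\qquad
J\equiv\av{\frac1x}=-\frac{1-2\epsilon}{\epsilon},\label{mom}
\end{gather}
where $(a)_j$ is the Pochhammer symbol. In second-rank tensors, adjacent vectors
denote the symmetrized product $\frac12(a_\alpha b_\beta+a_\beta b_\alpha)$. If
$p$ and $p'$ belong to vector bosons, we put $\eta=\ve\cdot\ve'$, $b=\ve\cdot n$
and $b'=\ve'\cdot n$. Thus $\eta=-1$ for equal helicities and $\eta=0$ for
opposite ones. There are four kinds of rescattering.

\paragraph{Rescattering $\phi\phi\to\phi\phi$.}
The vertex of $O_{\alpha\beta}$ is $\frac12(\rho\rho-qq)$, and the pair is a gauge
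singlet. The quartic coupling and gauge-boson exchange give
$T=-6\lambda-G+2G/x$. The annihilation graph is odd in $\rho$ and drops out.
With $P=sg-qq$, eq.~(\ref{mom}) gives $\av{\rho\rho}=-P/(d+1)$ and
$\av{\rho\rho/x}=(J-2-2/d)\,rr-2P/d$. Hence
\begin{equation}\label{la}
\av{O}=B_0(s)\Big\{2\hat GJ\av{O}^{Born}
-\frac{2\hat G}{d}\big[(d+1)rr+P\big]
+\frac{\hat G+6\hat\lambda}{2}\Big[qq+\frac{P}{d+1}\Big]\Big\}.
\end{equation}
We set the term with $J$ aside until masses are restored. The rest has the
$D$-dimensional trace $(\hat G+6\hat\lambda)sB_0$. Its four-dimensional trace is
larger by $s(2\hat\lambda-\frac53\hat G)$. After subtraction of the pole, its
$\ve_1\ve_1$ projection is $\hat G(6\ell_s-14)$ times the Born one.

\paragraph{Rescattering of $\phi\phi$ into transverse bosons.}
The two crossed graphs contribute equally, so $T=2C(\eta+4bb'/xs)$, with
$C=g^2/2$ for $W^+W^-$ and $C=e^2$ for $\gamma\gamma$. Averaging gives
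\begin{equation}\label{lb}
\av{O}=\hat CB_0(s)\Big\{\frac{s\,(4\ve\ve'-d\,\eta g_\perp)}{(d+1)(d+2)}
+\eta\,\frac{d-2}{d}\Big[\frac{rr}{d+1}-qq\Big]\Big\}.
\end{equation}
For equal helicities of the produced pair, the $D$- and four-dimensional traces
are $-2\hat Cs$ and $-\frac53\hat Cs$, and the $\ve_1\ve_1$ projection is
$\hat C\,tu/3s$. For opposite helicities the traces vanish. The subtracted
projection is then $\hat C(\frac{19}{6}-\ell_s)u^2/3s$ for $h_3=h_1$, and the same
with $u\to t$ for $h_3=-h_1$.

For $V=W$ there is also the graph in which the $W$ pair enters the anomalous
vertex and the photons are attached to the loop. Its coupling is $g^2e^2$ instead
of $e^2g^2/2$. A pair $\gamma W^\pm$ cannot enter the vertex, which is diagonal in
isospin.

\paragraph{Rescattering $V\phi\to\gamma\phi$.}
Let photon 1 and scalar 3 enter the anomalous vertex, and put $p=p_4$,
$p'=k=k_2$, $\ve=\ve_2$, $q^2=t$. The Born amplitude can be written as
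$-2N\cK[f_2\otimes p]$, where
\[
\cK[H]=2\Big(a_0f_1+\frac{\tilde a_0}{4}\tilde f_1\Big)^{\mu\nu}H_{\mu\nu\sigma}p_3^\sigma
+a_c\Big[(f_1p_3)^\mu H_{\mu\sigma}{}^{\sigma}
+f_1^{\mu\sigma}H_{\mu\nu\sigma}p_3^\nu\Big].
\]
The internal vector boson, of momentum $l$, is $B$ or $W^3$. In both cases $T$ is
the abelian Compton amplitude. In the gauge $\ve\cdot p=0$ it is
$T_\mu=eg_V[\ve-b(2p-l)/xt]_\mu$. The loop therefore replaces $f_2\otimes p$ by
$-\hat g_V^2B_0(t)H/[4(d+1)]$, with
\begin{align*}
H_{\mu\nu\sigma}&=4(d+1)\av{\Big[l\wedge\ve-\frac{2b}{xt}\,l\wedge p\Big]_{\mu\nu}l'_\sigma}\\
&=\Big[d\,(q\wedge\ve)q_\sigma+t\,g_\sigma\wedge\ve
-2(p\wedge\ve)\Big(p+\frac{d+2}{d}k\Big)_\sigma-2(k\wedge p)\ve_\sigma\Big]_{\mu\nu}.
\end{align*}
Here $g_\sigma$ is the vector with components $g_{\sigma\mu}$, and $f_{2\sigma}$
below is defined likewise. In terms of $w=-f_2p$ this has the gauge-invariant form
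$H=dH_1+2H_2-2H_3+(d-2)H_4+O(\epsilon^2)$, with
\[
H_1=f_2\,q_\sigma,\quad H_2=g_\sigma\wedge w,\quad H_3=p\wedge f_{2\sigma},\quad
H_4=\frac2t(p\wedge w)(p+2k)_\sigma .
\]
The contractions reduce to $f_1^{\mu\nu}f_{2\mu\nu}=s\,\ve_1\cdot\ve_2$ and
\[
(f_1p_i)\cdot(f_2p_j)=\tfrac s2(\ve_1p_i)(\ve_2p_j)
+(\ve_1\cdot\ve_2)(k_1p_i)(k_2p_j),
\]
evaluated with the polarization vectors of section 2. They are
\[
\begin{array}{c|cc}
 & h_2=h_1=h & h_2=-h_1=-h\\ \hline
\cK[H_1] & A_hst & -\frac12a_ctu\\[1mm]
\cK[H_2] & A_hst+\frac{d+1}{4}a_cst & -A_htu-\frac{d+1}{4}a_ctu\\[1mm]
\cK[H_3] & A_hsu+\frac34a_cst & -A_htu+\frac14a_ctu\\[1mm]
\cK[H_4] & a_cst & A_hu(u-t)\\[1mm] \hline
\cK[H] & A_hs[(d+2)t-2u]-3\epsilon a_cst & \ -(d+1)a_ctu-2\epsilon A_hu(u-t)
\end{array}
\]
Interchanging the scalars gives $t\leftrightarrow u$. Interchanging the photons
doubles the result and, for opposite helicities, averages $A_h$ to $A$. The four
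graphs sum to
\begin{equation}\label{lc}
\delta\cM=N\sum_V\frac{\hat g_V^2}{d+1}
\Big[B_0(t)\,\cK^V[H]+(t\leftrightarrow u)\Big],
\end{equation}
where $\cK^V$ contains the constants $a_i^V$.

\paragraph{Rescattering $W^+W^-\to\gamma\gamma$.}
This occurs only for $V=W$, with both scalars at the anomalous vertex. Now $p$ and
$p'$ are the photon momenta, with field strengths $f$ and $f'$. In the background
Feynman gauge a photon couples to the $W$ line through the matrix $2e(b-f)$ and the
scalar seagull. Ghosts do not couple to the operator. Counting both crossed graphs,
\[
T=-2e^2\Big[\eta g+\frac{4X}{xs}\Big],\qquad
X=(b'-f')(b-f)=bb'g-bf'-b'f-\eta\,p'\otimes p-\frac s2\,\ve'\otimes\ve .
\]
The vertex of $S_{\alpha\beta}=W^{a\mu}{}_\alpha W^a_{\mu\beta}$ acts on $T$ as
$-2Y[T]$, where $Y[T]$ is the symmetric part of
$\frac s2T_{\alpha\beta}+l_\alpha l'_\beta\,{\rm tr}\,T
-l'_\beta l^\nu T_{\nu\alpha}-l_\alpha T_{\beta\sigma}l'^\sigma$.
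The Born value is $\av{S}^{Born}=-s_W^2[s\,\ve\ve'+\frac\eta2(qq-rr)]$. For the
loop we have $Y[g]=\frac s2g+d\,ll'$ and
\begin{align*}
Y[X]={}&bb'\big(Y[g]-qq\big)-s\eta\,ll'
+\frac s2\Big\{\eta\bar x(l'p+lp')-\eta\,pp'-\frac s2\ve\ve'\\
&+l'\big[\bar xb\,\ve'+(1+x)b'\ve\big]-l\big[(1+x)b\,\ve'+\bar xb'\ve\big]\Big\}.
\end{align*}
Averaging over the direction of $n$ gives
\begin{equation}\label{ld}
\av{S}=4\hat e^2B_0(s)\av{y_1s\,\ve\ve'+\eta\,(y_2s\,g_\perp+y_3\,qq+y_4\,rr)} .
\end{equation}
The coefficients, and their averages up to $O(\epsilon^2)$, are
\begin{align*}
y_1&=-\frac1x+\frac{8\bar x}{d}-\frac{8x\bar x^2}{d+2}, &
\av{y_1}&=-J+\frac{11}{6}+\frac{71}{36}\epsilon,\\
y_2&=\frac12+x\bar x-\frac{6\bar x}{d}-\frac{4x\bar x^2}{d+2}, &
\av{y_2}&=-\frac{11}{12}-\frac{113}{72}\epsilon,\\
y_3&=-\frac1{2x}+(d-2)\Big(\frac14-\frac{\bar x}{d}\Big), &
\av{y_3}&=-\frac J2,\\
y_4&=\frac1{2x}-\frac12-z-\frac{dz^2}{4}+\bar x\Big(\frac2d+z^2\Big), &
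\av{y_4}&=\frac J2+\frac23\epsilon .
\end{align*}
The terms with $J$ equal $4\hat g^2B_0J\av{S}^{Born}$, and we again set them aside.
The $D$-dimensional trace of the rest vanishes at $\epsilon\to0$, so it does not
affect $a_0^W$. For opposite helicities the subtracted rest is
$\hat g^2(\frac{22}{3}\ell_s-\frac{203}{9})\av{S}^{Born}$. For equal helicities
$\ve\ve'=\frac\eta2g_\perp$ in four dimensions, and the rest is
$\hat e^2(\frac73sg_\perp-\frac83rr)$. The contractions of $sg_\perp$ and $rr$ with
$\av{O}^{Born}$ are $-2tu$ and $\frac12(t-u)^2$. Multiplying by $-Na_c^W/s_W^2$, we
obtain
\begin{equation}\label{le}
\delta\cM_{hh;00}=\tfrac23N\hat g^2a_c^W(2s^2-tu).
\end{equation}

For $W^a\tilde W^a$ the vertex is
$-4\epsilon^{\alpha\sigma\beta\nu}l_\alpha l'_\beta T_{\nu\sigma}$. Let
${\cal E}=\epsilon^{\alpha\sigma\beta\nu}p_\alpha\ve_\sigma p'_\beta\ve'_\nu$. The
average of $\epsilon^{\alpha\sigma\beta\nu}l_\alpha l'_\beta X_{\nu\sigma}$ over the
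direction of $n$ is $-s{\cal E}(4x\bar x/d+z/2)$. The relative correction is thus
\begin{equation}\label{lf}
8\hat g^2B_0\Big(\frac J2+\frac2d-1\Big)=4\hat g^2B_0J+8\hat g^2 .
\end{equation}
As a check, the constants $0$, $8$ and $-203/9$ are the known constants $0$, $4C_A$
and $-\frac{203}{18}C_A$ of the scalar, pseudoscalar and spin-2 gluon form factors
\cite{FF}, taken at $C_A=2$.

\paragraph{Restoring the masses.}
A soft $Z$ or photon does not couple to a photon leg. A soft $W$ exchanged between a
photon and a scalar multiplies a Born amplitude with the pair $\gamma W^\pm$, which
is zero. So the mass-dependent factor splits into one for the two photons and one
for the two longitudinal bosons. Each pair is a gauge singlet at the vertex, and its
factor can be taken from any singlet operator. We choose $g^2W^a\tilde W^a$ and
$\Phi^\dagger\Phi$, and use the background Feynman gauge \cite{DWD}.

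In this gauge the products $g'B$ and $gW^a$ are not renormalized, and the on-shell
photon does not mix with the $Z$. The external photons therefore only fix $e$ in $N$
to be the Thomson charge. For $V=B$ there is nothing more to add.

For $g^2W^a\tilde W^a$ the massive triangle has the numerator found above. It gives
the relative correction $8\hat g^2(4C_{00}-\frac s2C_z)$, where $C_z$ is the
coefficient of $r$ in the triangle integral of $\rho$. With all internal masses
equal to $M_W$, the Passarino--Veltman reduction reads
\[
4C_{00}=B_0(s)+1+2M_W^2C_0,\qquad sC_z=sC_0+2B_0(s)-2B_0(0).
\]
The part of $W^a\tilde W^a$ quadratic in the charged quantum field $Q$ is
$4\partial_\mu(\epsilon^{\mu\nu\alpha\beta}Q^\dagger_\nu D_\alpha Q_\beta)$. The two
bubbles with a photon taken from $D_\alpha$ add $-8\hat g^2B_0(0)$. The sum is
\[
\hat g^2\big[-4sC_0+8(1+2M_W^2C_0)\big]\ \to\ -2\hat g^2L_s^2+8\hat g^2 ,
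\]
since $sC_0\to\frac12L_s^2$. Comparison with (\ref{lf}) gives the rule
\begin{equation}\label{rule1}
4\hat g^2B_0J\ \to\ -2\hat g^2L_s^2 .
\end{equation}

For $\Phi^\dagger\Phi$ the massless relative correction is
$B_0(2\hat GJ-\hat G-6\hat\lambda)$. In the background gauge the last two terms are
bubbles, which have a smooth massless limit. The first is a triangle with the
constant numerator $2s$. With masses it becomes $-2\sum_i\hat g_i^2\,sC_0^i$. The
index $i$ runs over the exchanged vector boson, of mass $M_i$, and the scalar in the
loop, of mass $m_i$:
\[
\begin{array}{c|cccc}
i&\gamma\,\phi&Z\,\phi&W\,H&W\,\chi\\ \hline
g_i^2&e^2&g^2(c_W^2-s_W^2)^2/4c_W^2&g^2/4&g^2/4\\
m_i&M_W&M_W&M_H&M_Z
\end{array}
\]
Here $\chi$ is the neutral Goldstone boson, and $\sum_ig_i^2=G$.

With Feynman parameters $x\xi$, $x(1-\xi)$ and $\bar x$, the denominator of $C_0^i$
is $-sx^2\xi(1-\xi)+\Delta_i$, where $\Delta_i=xm_i^2+\bar xM_i^2-x\bar xM_W^2$. We
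subtract the integral with $\Delta_i$ replaced by $M_i^2$ and integrate the
difference over $\xi$ at large $s$. This gives
\begin{equation}\label{C0}
sC_0^i=\frac12\ln^2\frac{-s-i0}{M_i^2}-2I_i,\qquad
I_i=\int_0^1\frac{dx}{x}\ln\frac{\Delta_i}{M_i^2}.
\end{equation}
For the photon, $I=\frac14\ln^2(M_W^2/m_\gamma^2)+\pi^2/12$.

A background gauge transformation turns the polarization vector $p^\mu/M_W$ into a
Goldstone leg with the factor $M_{W,0}/M_W$, where $M_{W,0}$ is the bare mass and
tadpoles are cancelled \cite{DD}. Together with the residue of the $W$ propagator,
the two legs give $1+R$, where
\[
R={\rm Re}\big[\Sigma_T(M_W^2)/M_W^2-\Sigma_T'(M_W^2)\big].
\]
The Feynman rules of ref.~\cite{DWD} give the transverse self-energy
\begin{align}
\Sigma_T(k^2)={}&\frac{\hat g^2}{4}\big[\Pi(M_H)+\Pi(M_Z)\big]
+4M_W^2\sum_i\hat g_i^2B_0(k^2;M_i,m_i)\nonumber\\
&+\hat g^2c_W^2\big[d\,\Pi(M_Z)-8k^2B_0(k^2;M_Z,M_W)\big]\nonumber\\
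&+\hat e^2\big[d\,\Pi(m_\gamma)-8k^2B_0(k^2;m_\gamma,M_W)\big]\nonumber\\
&+\hat g^2\sum_f\int_0^1\!dx\,(2x\bar xk^2-xm_f^2)
\Big[\frac1\epsilon-\ln\frac{xm_f^2-x\bar xk^2}{\mu^2}\Big].\label{Sig}
\end{align}
The first line contains the scalar and mixed loops, and the next two contain the
vector and ghost loops. The last sum is over twelve fermion doublets, three with
$m_f=m_t$ and nine massless. The scalar loop with its seagull is
\[
\Pi(m)=\int_0^1\!dx\,(2x-1)\frac{\partial\Delta}{\partial x}
\Big[\frac1\epsilon-\ln\frac{\Delta}{\mu^2}\Big],\qquad
\Delta=xm^2+\bar xM_W^2-x\bar xk^2 .
\]
Dropping the ultraviolet pole of $R$, we arrive at the second rule,
\begin{equation}\label{rule2}
2\hat GB_0J\ \to\ \delta_L
=-\sum_i\hat g_i^2\Big[\ln^2\frac{-s-i0}{M_i^2}-4I_i\Big]+R .
\end{equation}

There are two checks of (\ref{rule2}). The photon mass enters as
$-\frac{\alpha}{2\pi}(L_s-1)\ln(M_W^2/m_\gamma^2)$ and cancels against (\ref{soft}).
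The scale enters as $(4\hat G-3\hat y_t^2)\ln\mu^2$, where $y_t$ is the top Yukawa
coupling. This agrees with the collinear anomalous dimension of the Higgs doublet in
ref.~\cite{CFKM}.

\paragraph{The amplitudes.}
We insert (\ref{la}) into (\ref{K}), add (\ref{lc}) and the $W$ loops
(\ref{ld})--(\ref{lf}), and apply the rules (\ref{rule1}) and (\ref{rule2}). The
remaining poles multiply local vertices and are removed by dimension-8 counterterms.
The longitudinal amplitudes through one loop are
\begin{align}
\frac{\cM_{hh;00}}{2Ns^2}={}&A_h\Big[1+\delta_L+(\hat G+6\hat\lambda)(\ell_s-2)\Big]
+a_c\Big[\frac{5\hat G}{12}-\frac{\hat\lambda}{2}\Big]\nonumber\\
&+\sum_V\hat g_V^2\Big\{A_h^V\Big[\frac{\ell_t+\ell_u}{6}
-\frac{t-u}{2s}\ln\frac tu-\frac59\Big]+\frac{a_c^V}{2}\Big\}\nonumber\\
&+\hat g^2\Big\{-2L_s^2A_h^W+2ih\,\tilde a_0^W
+a_c^W\Big[\frac23-\frac{tu}{3s^2}\Big]\Big\},\label{r0}\\[2mm]
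\frac{\cM_{h,-h;00}}{N\,tu}={}&a_c\Big[1+\delta_L+\hat G(6\ell_s-14)\Big]
+\hat g^2a_c^W\Big[-2L_s^2+\frac{22}{3}\ell_s-\frac{203}{9}\Big]\nonumber\\
&+\sum_V\hat g_V^2\Big\{a_c^V(\ell_t+\ell_u-4)
-\frac23A^V\frac{(t-u)^2}{tu}\Big\}.\label{r2}
\end{align}
The transverse amplitudes of order $s^2$ first appear at one loop. From (\ref{K}) and
(\ref{lb}),
\begin{align}
\cM_{hh;h'h'}&=2N\hat g^2s^2\Big[A_h+2A^W_{-h'}-\frac{a_c+2a_c^W}{24}\Big],\nonumber\\
\cM_{h,-h;h'h'}&=\tfrac16N\hat g^2a_c\,tu,\qquad
\cM_{hh;h',-h'}=\tfrac13N\hat g^2a_c^W\,tu,\label{rT}\\
\cM_{h,-h;h,-h}&=\tfrac16N\hat g^2(a_c+2a_c^W)\Big(\frac{19}{6}-\ell_s\Big)u^2,\nonumber
\end{align}
and $\cM_{h,-h;-h,h}$ follows by $u\to t$. Amplitudes with one longitudinal and one
transverse boson have no term of order $s^2$. The neglected one-loop terms in
(\ref{r0})--(\ref{rT}) are suppressed by $M^2/s$ up to logarithms, where $M$ is any
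SM mass.

\paragraph{Cross section and contours.}
Consider the part of the unpolarized cross section that is quadratic in the
constants. We keep one set of operators, with $n_V=0$ for $V=B$ and $n_V=1$ for
$V=W$, and put $\ell=\ln(s/\mu^2)$. Only (\ref{r0}) and (\ref{r2}) contribute at this
order. We integrate over the full angle after taking the high-energy limit.

In (\ref{r0}) the angular means of $\ell_t$, $\frac{t-u}{2s}\ln\frac tu$ and $tu/s^2$
are $\ell-1$, $-\frac12$ and $\frac16$. In (\ref{r2}), with the weight $t^2u^2$, the
means of $\ell_t$ and $(t-u)^2/tu$ are $\ell-\frac{47}{60}$ and $1$. Thus
\begin{equation}\label{s2}
\sigma^{(2)}=\frac{\pi\alpha^2s^3}{128\Lambda^4M_W^4}
\Big[(1+\kappa_0)A^2+(1+\tilde\kappa_0)\frac{\tilde a_0^2}{16}
+(1+\kappa_2)\frac{a_c^2}{120}+\kappa_\times Aa_c\Big],
\end{equation}
where, with $\kappa=2\,{\rm Re}\,\delta_L+R^{soft}-4n_V\hat g^2(L^2-\pi^2)$,
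\begin{align*}
\kappa_0&=\kappa+2(\hat G+6\hat\lambda)(\ell-2)
+\hat g_V^2\Big(\frac23\ell-\frac79\Big),\qquad
\tilde\kappa_0=\kappa_0+16n_V\hat g^2,\\
\kappa_2&=\kappa+\hat G(12\ell-28)+\hat g_V^2\Big(4\ell-\frac{167}{15}\Big)
+n_V\hat g^2\Big(\frac{44}{3}\ell-\frac{406}{9}\Big),\\
\kappa_\times&=\frac56\hat G-\hat\lambda+\frac{89}{90}\hat g_V^2
+\frac{11}{9}n_V\hat g^2 .
\end{align*}

To evaluate these formulae we take $M_W=80.4$, $M_Z=91.2$, $M_H=125$ and $m_t=173$
GeV. In the corrections we use $g=0.653$, $c_W=M_W/M_Z$, $e=gs_W$ and
$\lambda=g^2M_H^2/8M_W^2$. Then $I_{Z\phi}=-0.693$, $I_{WH}=0.719$ and
$I_{W\chi}=-0.228$. At $\mu=M_W$, apart from the logarithm of $m_\gamma$, the bosons,
the light fermions and the top doublet contribute $0.84$, $3$ and $7.08$ to
$R/\hat g^2$. This gives
\[
\delta_L=\hat g^2\Big[-0.822L_s^2+0.050L_s-3.658\ln\frac{\mu^2}{M_W^2}+11.87\Big]
-\frac{\alpha}{2\pi}(L_s-1)\ln\frac{M_W^2}{m_\gamma^2}.
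\]
The constant $11.87$, which a logarithmic approximation omits, changes
$\sigma^{(2)}$ by 6\%. For $\sqrt s=\mu=1$ TeV and $\omega=50$ GeV the relative
corrections to the four terms of $\sigma^{(2)}$ are
\[
\begin{array}{c|cccc}
 & a_0^2 & a_0a_c & a_c^2 & \tilde a_0^2\\ \hline
V=B & -15.4\% & -15.1\% & -15.3\% & -15.4\%\\
V=W & -32.4\% & -31.0\% & -32.1\% & -28.1\%
\end{array}
\]

The virtual and soft corrections are thus as important for $a_0$ and $\tilde a_0$ as
for $a_c$, and they cannot be confined to $a_c$ as was proposed in ref.~\cite{MMS}.
They also differ by a factor of two between operators with identical
$\gamma\gamma WW$ vertices. A limit on $a_i$ beyond the Born approximation must
therefore specify $a_i^B$ and $a_i^W$ separately.

Where the quadratic term dominates, a contour of fixed excess cross section in the
$(a_0,a_c)$ plane keeps nearly the same shape. It widens by about 9\% for $V=B$ and
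by about 20\% for $V=W$. These figures refer to the vetoed cross section (\ref{xs}).
The inclusive observable of ref.~\cite{MMS} also contains hard $WW\gamma$ and $WWZ$
production, which are tree-level processes and are not evaluated here.

The term linear in the constants follows from (\ref{r0})--(\ref{rT}) and the SM
amplitudes. At Born level and leading power only the helicities $(h,-h;00)$
interfere, the SM amplitude there being $2e^2$. This term contains $a_c$ alone. It
survives the sum over polarizations, contrary to eq.~(26) of ref.~\cite{Jiang}. The
Born interference with $a_0$ is suppressed by $M_W^2/s$, as expected from helicity
selection rules \cite{Aza}.

Loops can lift such a suppression, as noted for a dimension-6 operator in
ref.~\cite{Col}. For transverse bosons eq.~(\ref{rT}) gives the size of the effect.
Let only $a_0^B$ and $a_0^W$ be non-zero. The Born amplitude from (\ref{K}) is
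$\cM_{hh;h'h'}=4NM_W^2s\,a_0$, and the SM amplitude for $h'=h$ is unsuppressed. At
fixed angle the linear term is therefore
\begin{equation}\label{TT}
d\sigma^{(1)}_{TT}=d\sigma^{(1)\,Born}_{TT}
\Big[1+\frac{a_0^B+3a_0^W}{a_0}\,\frac{g^2}{32\pi^2}\,\frac{s}{M_W^2}
+O(\alpha L^2)\Big].
\end{equation}
The growing term has no ultraviolet pole. It has the form of a vertex with four
field strengths, whose $\overline{\rm MS}$ coefficient was set to zero in section 2.
At $\sqrt s=1$ TeV it equals $0.21$ for $V=B$ and $0.63$ for $V=W$, and it reaches
the size of the Born term at $2.2$ TeV and $1.3$ TeV respectively.

\begin{thebibliography}{99}
\bibitem{BB} G. B\'elanger, F. Boudjema, Phys. Lett. B288 (1992) 201; 210.
\bibitem{CMS} CMS Collaboration, arXiv:2601.21574.
\bibitem{MMS} I. Marfin, V. Mossolov, T. Shishkina, hep-ph/0401068.
\bibitem{DDS} A. Denner, S. Dittmaier, R. Schuster, hep-ph/9503442;
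G. Jikia, hep-ph/9612380.
\bibitem{Jiang} J. Jiang, P.-C. Lu, Z. Si, H. Zhang, X.-Y. Zhang, arXiv:2609.27451.
\bibitem{BDR} A. Bredenstein, S. Dittmaier, M. Roth, hep-ph/0405169;
Eur. Phys. J. C44 (2005) 27.
\bibitem{Del} R.L. Delgado, A. Dobado, M.J. Herrero, J.J. Sanz-Cillero,
arXiv:1404.2866.
\bibitem{DP} A. Denner, S. Pozzorini, Eur. Phys. J. C18 (2001) 461.
\bibitem{RGE} M. Jiang, T. Ma, J. Shu, arXiv:2005.10261;
M. Accettulli Huber, S. De Angelis, arXiv:2108.03669.
\bibitem{Col} G. Coloretti, M. Del Gratta, H. El Faham, D. Pagani, M. Zaro,
arXiv:2612.37360.
\bibitem{CFKM} J. Chiu, A. Fuhrer, R. Kelley, A.V. Manohar,
Phys. Rev. D80 (2009) 094013; arXiv:0909.0947.
\bibitem{DWD} A. Denner, G. Weiglein, S. Dittmaier, Nucl. Phys. B440 (1995) 95.
\bibitem{DD} A. Denner, S. Dittmaier, Phys. Rev. D54 (1996) 4499.
\bibitem{EGM} O.J.P. \'Eboli, M.C. Gonzalez-Garcia, J.K. Mizukoshi,
Phys. Rev. D74 (2006) 073005.
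\bibitem{Den} A. Denner, Fortsch. Phys. 41 (1993) 307.
\bibitem{vN} W.L. van Neerven, Nucl. Phys. B268 (1986) 453.
\bibitem{FF} S. Dawson, Nucl. Phys. B359 (1991) 283;
R.P. Kauffman, W. Schaffer, Phys. Rev. D49 (1994) 551;
D. de Florian et al., arXiv:1312.6528.
\bibitem{Aza} A. Azatov, R. Contino, C.S. Machado, F. Riva, arXiv:1607.05236.
\end{thebibliography}
\end{document}
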